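\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bloc}{\mathfrak{b}_{\mathrm{Loc}}}
\newcommand{\addN}{\mathrm{add}(\mathcal{N})}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\ED}{\mathcal{ED}_{\mathrm{fin}}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\Qor}{\mathbb{Q}}
\newcommand{\Dor}{\mathbb{D}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\rest}{{\upharpoonright}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
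\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs for Rothberger gaps in fragmented ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give short proofs of the two main theorems of Brendle and Mej\'ia on the Rothberger number $\bb(\I)$ of a fragmented ideal $\I$. Their three constructions of $(\omega,\omega_1)$-gaps are replaced by one explicit construction. Their consistency results, including the one on continuum many Rothberger numbers, follow from one preservation property, which is checked by counting. We also obtain that $\bb(\I)$ can be forced above the additivity of measure for every gradually fragmented ideal $\I$.
\end{abstract}

\section{Introduction}

The two classical gaps in $\Pw(\omega)/\Fin$ are Hausdorff's, of type $(\omega_1,\omega_1)$~\cite{H}, and Rothberger's, of type $(\omega,\bb)$~\cite{R}. Todor\v cevi\'c~\cite{T} showed that both occur in every quotient by an $F_\sigma$ ideal. Brendle and Mej\'ia~\cite{BM} then found that such a quotient may have $(\omega,\kappa)$-gaps with $\kappa<\bb$, which is impossible for $\Fin$. Our purpose is to simplify the proofs of their results.

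Let $\I$ be a proper ideal on $\omega$ containing $\Fin$. A pair $\langle\A,\B\rangle$ of families of subsets of $\omega$ is \emph{orthogonal} if $A\cap B\in\I$ for all $A\in\A$ and $B\in\B$. A set $C$ \emph{separates} the pair if $A\cap C\in\I$ and $B\sm C\in\I$ for all such $A$ and $B$. A \emph{gap} is an orthogonal pair that no set separates. The \emph{Rothberger number} $\bb(\I)$ is the least $|\B|$ over all gaps $\langle\A,\B\rangle$ with $\A$ countable.

The ideals under study are the fragmented ideals of Hru\v s\'ak, Rojas-Rebolledo and Zapletal~\cite{HRZ}, which are given by submeasures $\varphi_i$ on disjoint finite sets $a_i$. Definitions are in Section~\ref{prelim}. The examples to keep in mind are
\begin{itemize}
\item $\ED$ and the linear growth ideal $\I_L$, which are not gradually fragmented;
\item the polynomial growth ideal $\I_P$, which is gradually fragmented.
\end{itemize}
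We prove the following precise forms of Theorems A and B of~\cite{BM}.

\begin{thm}\label{A}
Let $\I=\I\langle a_i,\varphi_i\rangle$ be fragmented. Then $\bb(\I)=\aleph_1$ in each of these cases:
\begin{enumerate}[(i)]
\item $\I$ is not gradually fragmented, and almost every $\varphi_i$ is a measure or a uniform submeasure;
\item $\I$ is somewhere tall and every $\varphi_i$ is a measure, as for $\ED$ and $\I_L$.
\end{enumerate}
\end{thm}

\begin{thm}\label{B}
\begin{enumerate}[(i)]
\item Gradually fragmented ideals satisfy $\bb(\I)\geq\addN$, and nowhere tall fragmented ideals satisfy $\bb(\I)=\bb$.
\end{enumerate}
Let $\mu\leq\kappa$ be uncountable regular cardinals and let $\lambda=\lambda^{<\kappa}$ be infinite. Each of the following can be forced by a ccc poset together with $\addN=\mu$, $\bb=\kappa$ and $\cc=\lambda$.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item $\bb(\I)\leq\mu$ for all somewhere tall fragmented ideals $\I$ of the extension.
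\item $\bb(\I)=\nu$, for a given somewhere tall gradually fragmented ideal $\I$ and a given regular $\nu\in[\mu,\kappa]$.
\item For a given set $R$ of regular cardinals in $[\mu,\kappa]$, there are tall gradually fragmented ideals $\I_\nu$ with $\bb(\I_\nu)=\nu$ for all $\nu\in R$. If $|R|\leq\cc$ in the ground model, then the $\I_\nu$ are coded there.
\end{enumerate}
\end{thm}

Theorem~\ref{A} comprises Theorems 3.1, 3.4 and 3.6 of~\cite{BM} and their corollaries. Theorem~\ref{B} comprises Corollaries 4.4 and 4.5 and Theorems 6.1--6.3. Part (iii) is proved in~\cite{BM} only for the ideals of Example~\ref{ex}(2). The proviso in (iv) is necessary, as the ground model has only $\cc$ many codes; the proof in~\cite{BM} ensures it by assuming $\bb=\kappa$ in the ground model.

We know of no other proofs of these theorems. Filip\'ow and Kwela~\cite{FK} use Theorem~\ref{A} by quoting~\cite{BM}, and Cardona and Mej\'ia~\cite{CM} incorporate the preservation argument of~\cite{BM} into a general theory. The proofs below are shorter for three reasons.

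First, measures and uniform submeasures both order sets in the way some measure does. A finite lemma using only this fact (Lemma~\ref{finite}) lets us write down the gap directly. No recursion on $\omega_1$, normalization of the submeasures or separation of cases is needed. The shape of the gap, the use of independent functions and the halving estimate come from~\cite[Section 3]{BM}. Our coding of independent functions is the classical one~\cite{EK}, applied to slaloms in~\cite[Lemmas 1.10 and 1.11]{GS}.

Second, we keep $\bb$, $\addN$ and $\bb(\I)$ small by preserving the same property: every large part of a certain family of functions takes many values at some coordinate. This replaces the preservation theories of~\cite[Section 5]{BM}, with their auxiliary cardinal invariants and properties of names. The limit step is a familiar $\Delta$-system argument, used for Luzin families by Dow and Shelah~\cite[Lemma 2.2]{DS}. The successor step counts stems, which is the idea behind the linkedness property of Kamo and Osuga~\cite{KO} and~\cite[Lemma 5.10]{BM}.

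Third, we obtain many ideals by placing one fast growing sequence of blocks on almost disjoint sets of coordinates. This avoids the transfinite scale of parameters in~\cite[Section 6]{BM} and the computation of its bounding number. Separating cardinals by widely different scales at each coordinate goes back to~\cite{GS,K}.

Section~\ref{prelim} fixes notation, and Section~\ref{small} proves Theorem~\ref{A}. Section~\ref{destroy} contains the lower bounds and Section~\ref{pres} the tools for upper bounds. They are combined in Section~\ref{cons}. Section~\ref{quest} describes what is left open.

\section{Preliminaries}\label{prelim}

``Almost all'' means all but finitely many.

\begin{remark}
Countably many $A_n$ and $B_n$ forming an orthogonal pair are separated by $\bigcup_n(B_n\sm\bigcup_{k\leq n}A_k)$. Hence $\bb(\I)\geq\aleph_1$.

A gap $\langle\{A_n\}_{n<\omega},\{B_\alpha\}_{\alpha<\theta}\rangle$ with $\theta=\bb(\I)$ can be made linear. Recursively choose $C_\alpha$ separating the $A_n$ from $\{B_\beta:\beta\leq\alpha\}\cup\{C_\beta:\beta<\alpha\}$. The chains $\langle\bigcup_{k\leq n}A_k\rangle_n$ and $\langle C_\alpha\rangle_\alpha$ form a gap. After deleting repetitions modulo $\I$ it has type $(\omega,\theta)$, by the minimality of $\theta$.
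\end{remark}

A \emph{submeasure} on a finite set $a$ is a monotone subadditive function $\varphi:\Pw(a)\to[0,\infty)$ with $\varphi(\varnothing)=0$. It is \emph{uniform} if $\varphi(x)$ depends only on $|x|$.

\begin{definition}[\cite{HRZ}]
Let $\langle a_i\rangle_{i<\omega}$ partition $\omega$ into nonempty finite sets, called \emph{blocks}, and let $\varphi_i$ be a submeasure on $a_i$. Put $\varphi(x)=\sup_i\varphi_i(x\cap a_i)$ and assume $\varphi(\omega)=\infty$. The ideal
\[\I\langle a_i,\varphi_i\rangle=\{x\subseteq\omega:\varphi(x)<\infty\}\]
is called \emph{fragmented}. It is \emph{gradually fragmented} if for each $k$ there is $f(k)$ such that, for each $l$ and almost all $i$, every union of $l$ subsets of $a_i$ of submeasure $\leq k$ has submeasure $\leq f(k)$.
\end{definition}

We always work with the given presentation $\langle a_i,\varphi_i\rangle$, although gradual fragmentation does not depend on it (see~\cite[Remark 2.6]{BM}).

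\begin{example}\label{ex}
\begin{enumerate}[(1)]
\item $\ED$ is given by $|a_i|=i+1$ and $\varphi_i(x)=|x|$. The ideal $\I_L$ is given by $|a_i|=2^i$ and $\varphi_i(x)=|x|/(i+1)$.
\item For a partition $P=\langle a_i\rangle$ and $c\in\omega^\omega$ with $2\leq c(i)\to\infty$, the ideal $\I_c(P)$ is given by $\varphi_i(x)=\log_{c(i)}(|x|+1)$. For an integer $k$ we have $\varphi_i(x)\leq k$ iff $|x|<c(i)^k$. So a union of $c(i)$ subsets of $a_i$ of submeasure $\leq k$ has submeasure $\leq k+1$, and the ideal is gradually fragmented. The ideal $\I_P$ is the case $|a_i|=2^i$, $c(i)=\max\{i,2\}$.
\end{enumerate}
\end{example}

An ideal $\I$ is \emph{tall on $X$} if every infinite subset of $X$ has an infinite subset in $\I$, and \emph{tall} if this holds for $X=\omega$. It is \emph{somewhere tall} if it is tall on some $X\notin\I$, and \emph{nowhere tall} otherwise.

\begin{lemma}[cf.\ {\cite[Lemma 2.8]{BM}}]\label{tall}
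Let $\I$ be fragmented.
\begin{enumerate}[(a)]
\item $\I$ is tall on $X$ iff the submeasures of the points of $X$ are bounded.
\item If $x$ is finite, its points have submeasure $\leq k$, and $\varphi(x)>n\geq0$, then some $t\subseteq x$ satisfies $n<\varphi(t)\leq n+k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If they are bounded, every subset of $X$ meeting each block at most once is in $\I$. If not, take an infinite subset of $X$ along which $\varphi(\{j\})\to\infty$. It has no infinite subset in $\I$.

(b) Take a minimal $t\subseteq x$ with $\varphi(t)>n$.
\end{proof}

A \emph{width} is a nondecreasing unbounded function $h:\omega\to\omega\sm\{0\}$. Let $U=\langle U_i\rangle_{i<\omega}$ be a sequence of nonempty countable sets. A \emph{slalom of width $h$} is a function $\psi$ with $\psi(i)\in[U_i]^{\leq h(i)}$. It \emph{localizes} $x\in\prod_iU_i$ if $x(i)\in\psi(i)$ for almost all $i$. Let $\bloc(U,h)$ be the least size of a subset of $\prod_iU_i$ whose members are not all localized by one such slalom, or $\infty$ if there is no such subset.

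Besides basic facts on Cohen reals and finite support iterations, we use two classical theorems. Rothberger's theorem~\cite{R} says that $\bb(\Fin)=\bb$. Bartoszy\'nski's theorem~\cite[Theorem 2.3.9]{BJ} says that $\bloc(U,h)=\addN$ for every width $h$ when all $U_i=\omega$. It implies $\addN\leq\bb$ and $\addN\leq\bloc(U,h)$ for every $U$.

\section{Ideals with Rothberger number $\aleph_1$}\label{small}

Call a submeasure $\varphi$ on a finite set $a$ \emph{measure-ordered} if there is a measure $m$ on $a$ such that $m(x)\leq m(y)$ implies $\varphi(x)\leq\varphi(y)$. Measures are measure-ordered. So are uniform submeasures, by way of the counting measure.

\begin{lemma}\label{finite}
Let $\varphi$ be a measure-ordered submeasure on $a$, let $u\subseteq a$ be a union of $l$ sets of submeasure $\leq k$, and let $n<\omega$. There are $t_0,\dots,t_{l-1}\subseteq u$ of submeasure $\leq k+4n$ such that, for all $y\subseteq a$,
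\[\text{if }\varphi(t_j\sm y)\leq n\text{ for all }j<l,\quad\text{then }\varphi(u)\leq2\varphi(y)+2n.\]
\end{lemma}
\begin{proof}
Make the $l$ sets disjoint. As long as two of them have submeasure $\leq2n$, replace these two by their union. At the end all pieces have submeasure $\leq k+4n$, and at most one has submeasure $\leq2n$. List the pieces as $t_0,\dots,t_{l-1}$, padding with empty sets. Let $v$ be the union of the pieces of submeasure $>2n$.

Let $y$ be as in the statement. Each piece $t$ of $v$ satisfies $\varphi(t\cap y)>n\geq\varphi(t\sm y)$, and hence $m(t\cap y)>m(t\sm y)$. Summing gives $m(v\sm y)\leq m(y)$, so $\varphi(v\sm y)\leq\varphi(y)$. Thus $\varphi(u)\leq\varphi(v)+2n\leq2\varphi(y)+2n$.
\end{proof}

\begin{theorem}\label{gap}
If $\I=\I\langle a_i,\varphi_i\rangle$ is not gradually fragmented and almost all $\varphi_i$ are measure-ordered, then $\bb(\I)=\aleph_1$.
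\end{theorem}
\begin{proof}
Fix $k$ at which gradual fragmentation fails. So for each $M<\omega$ there is $l_M$ such that infinitely many blocks contain a set $u$ with $\varphi(u)>M$ that is a union of $l_M$ sets of submeasure $\leq k$.

A \emph{label} is a triple $(n,M,\sigma)$, where $n,M<\omega$ and $\sigma:2^e\to l_M$ for some $e<\omega$. There are countably many labels. Give each label $(n,M,\sigma)$ a block of its own, whose submeasure is measure-ordered and which contains such a set $u$ for $M$. In this block fix sets $t_j$, $j<l_M$, by applying Lemma~\ref{finite} to $u$ and $n$.

Let $A_n$ be the union of the blocks whose label begins with $n$. For $r\in2^\omega$, let $B_r$ be the union, over all labels $(n,M,\sigma)$, of the sets $t_{\sigma(r\rest e)}$ of the corresponding blocks. Then $\varphi(A_n\cap B_r)\leq k+4n$. We claim that $\langle\{A_n\}_{n<\omega},\{B_r\}_{r\in Y}\rangle$ is a gap for every uncountable $Y\subseteq2^\omega$.

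Suppose that $C$ separates it. For some $n$, infinitely many $r\in Y$ satisfy $\varphi(B_r\sm C)\leq n$. Choose $M\geq2\varphi(C\cap A_n)+2n$ and distinct such reals $r_j$, $j<l_M$. Take $e$ so large that the $r_j\rest e$ are distinct, and take $\sigma:2^e\to l_M$ with $\sigma(r_j\rest e)=j$. In the block $a$ labelled $(n,M,\sigma)$ we have $B_{r_j}\cap a=t_j$, so $\varphi(t_j\sm C)\leq n$ for all $j<l_M$. By Lemma~\ref{finite},
\[M<\varphi(u)\leq2\varphi(C\cap a)+2n\leq M,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Case (i) is an instance of Theorem~\ref{gap}. In case (ii) we check that $\I$ is not gradually fragmented. Take $X\notin\I$ whose points have measure $\leq k$. Given $M$, infinitely many $i$ satisfy $\varphi(X\cap a_i)>(M+1)(k+1)$. By Lemma~\ref{tall}(b) we can successively remove from such an $X\cap a_i$ a total of $M+1$ disjoint sets with measure in $(1,k+1]$. Their union has measure $>M$. So gradual fragmentation fails at $k+1$.
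\end{proof}

\section{Separating sets for gradually fragmented ideals}\label{destroy}

The argument in this section is that of~\cite[Theorem 4.3]{BM}, with one change. There the width of the slalom depends on a dominating real. Here we choose it in advance.

Say that a width $h$ \emph{controls} $\I\langle a_i,\varphi_i\rangle$ if, for each $k$, the unions of $h(i)$ subsets of $a_i$ of submeasure $\leq k$ have submeasure bounded independently of $i$. For instance, a nondecreasing $c$ controls $\I_c(P)$.

\begin{lemma}\label{control}
Every gradually fragmented ideal is controlled by some width.
\end{lemma}
\begin{proof}
Choose $N_1<N_2<\cdots$ such that, for $k\leq l$ and $i\geq N_l$, unions of $l$ subsets of $a_i$ of submeasure $\leq k$ have submeasure $\leq f(k)$. Let $h$ be $l$ on $[N_l,N_{l+1})$ and $1$ below $N_1$. For fixed $k$ the bound $f(k)$ works in almost all blocks, and each remaining block has finite submeasure.
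\end{proof}

The next theorem, with Lemma~\ref{control} and Bartoszy\'nski's theorem, gives Theorem~\ref{B}(i).

\begin{theorem}\label{lower}
Let $\I=\I\langle a_i,\varphi_i\rangle$.
\begin{enumerate}[(a)]
\item If $h$ controls $\I$, then $\bb(\I)\geq\min\{\bb,\bloc(\langle\Pw(a_i)\rangle_i,h)\}$.
\item If $\I$ is nowhere tall, then $\bb(\I)=\bb$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\langle\{A_n\}_{n<\omega},\B\rangle$ be orthogonal with $|\B|<\bb$. Take $d\in\omega^\omega$ eventually above each of the functions $n\mapsto\varphi(B\cap A_n)$, $B\in\B$. Removing finitely many of the sets $B\cap A_n$ from $B$ changes nothing modulo $\I$. So we may assume that $\varphi(B\cap A_n)\leq d(n)$ for all $B$ and $n$.

(a) If also $|\B|<\bloc(\langle\Pw(a_i)\rangle_i,h)$, take a slalom $\psi$ of width $h$ localizing all the functions $i\mapsto B\cap a_i$. Delete from $\psi(i)$ each $t$ such that $\varphi(t\cap A_n)>d(n)$ for some $n$. No set $B\cap a_i$ is deleted. Let $C=\bigcup_i\bigcup\psi(i)$. Each $B\sm C$ is finite. Each $C\cap A_n\cap a_i$ is a union of at most $h(i)$ sets of submeasure $\leq d(n)$, so $C\cap A_n\in\I$. Thus $C$ separates the pair.

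(b) Let $C=\bigcup\B$. The points of $C\cap A_n$ have submeasure $\leq d(n)$, so $\I$ is tall on this set, which therefore belongs to $\I$. Thus $C$ separates the pair, and $\bb(\I)\geq\bb$. Conversely, $\I$ is not tall, so it agrees with $\Fin$ on some infinite set. Rothberger's gap on that set is a gap for $\I$.
\end{proof}

To increase the two cardinals in (a) we use the standard posets. For $F\subseteq\omega^\omega$, the Hechler poset $\Dor_F$ consists of the pairs $(s,E)\in\omega^{<\omega}\times[F]^{<\omega}$. An extension $(s',E')$ of $(s,E)$ must satisfy $s\subseteq s'$, $E\subseteq E'$, and $x(i)\leq s'(i)$ for $x\in E$ and $|s|\leq i<|s'|$. This poset is $\sigma$-centered and adds a real dominating $F$.

For a width $h$ and $F\subseteq\prod_iU_i$, the poset $\Qor^h_{U,F}$ consists of the pairs $(s,E)$ where the \emph{stem} $s$ is a finite initial segment of a slalom of width $h$, and $E\in[F]^{\leq h(|s|)}$. It is ordered in the same way, with $x(i)\in s'(i)$ in place of $x(i)\leq s'(i)$. It has two evident properties.
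\begin{enumerate}[(Q1)]
\item The stem of a condition can be extended to any greater length without changing $E$.
\item Conditions $(s,E_j)$ with the same stem have a common extension if $\sum_j|E_j|\leq h(|s|)$.
\end{enumerate}
Hence it is $\sigma$-linked and adds a slalom localizing all members of $F$. Both posets have size at most $|F|+\aleph_0$.

\section{A preservation property}\label{pres}

In this section $\theta$ is an uncountable regular cardinal and $\bar x=\langle x_\alpha\rangle_{\alpha<\theta}$ is a sequence in a product $\prod_iT_i$ of nonempty countable sets. For $\Gamma\subseteq\theta$ write $\Gamma(i)=\{x_\alpha(i):\alpha\in\Gamma\}$.

\begin{definition}
Let $L\subseteq\omega$ be infinite and $g:L\to\{1,2,\dots,\omega\}$. The sequence $\bar x$ is \emph{$g$-wide} if for every $\Gamma\in[\theta]^\theta$ there are infinitely many $i\in L$ with $|\Gamma(i)|\geq g(i)$.
\end{definition}

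Wide sequences produce gaps, and Cohen reals produce wide sequences.

\begin{lemma}\label{widegap}
Let $\I=\I\langle a_i,\varphi_i\rangle$ and let $L_n$, $n<\omega$, be disjoint infinite sets. Suppose that, for each $n$,
\begin{enumerate}[(1)]
\item $T_i\subseteq\Pw(a_i)$ for $i\in L_n$, and $\varphi$ is bounded on $\bigcup_{i\in L_n}T_i$;
\item for each $C\in\I$ there is $g$ with domain $L_n$ such that $\bar x$ is $g$-wide and, for almost all $i\in L_n$, fewer than $g(i)$ sets $t\in T_i$ satisfy $\varphi(t\sm C)\leq n$.
\end{enumerate}
Then $\bb(\I)\leq\theta$.
\end{lemma}
\begin{proof}
By (1), the sets $A_n=\bigcup_{i\in L_n}a_i$ and $B_\alpha=\bigcup_n\bigcup_{i\in L_n}x_\alpha(i)$ form an orthogonal pair. If $C$ separates it, there are $n$ and $\Gamma\in[\theta]^\theta$ with $\varphi(B_\alpha\sm C)\leq n$ for all $\alpha\in\Gamma$. Then $\varphi(t\sm C)\leq n$ for all $i\in L_n$ and $t\in\Gamma(i)$. This contradicts (2) for the set $C\cap A_n\in\I$.
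\end{proof}

\begin{lemma}\label{cohen}
Let $\langle T_i\rangle_i$ be in the ground model. After adding at least $\theta$ Cohen reals, there is a $\theta$-sequence in $\prod_iT_i$ that is $g$-wide whenever $g(i)\leq|T_i|$ for almost all $i$ in the domain of $g$.
\end{lemma}
\begin{proof}
Regard $\theta$ of the Cohen reals as points $x_\alpha$ of $\prod_iT_i$. A closed nowhere dense set contains $x_\alpha$ for only countably many $\alpha$, since it is coded using countably many of the Cohen reals. If $\Gamma(i)\neq T_i$ for infinitely many $i$, then $\prod_i\Gamma(i)$ is such a set, and so $\Gamma$ is countable.
\end{proof}

The two preservation proofs begin in the same way. Suppose that $p$ forces $\dot\Gamma\in[\theta]^\theta$, and let $N<\omega$. Choose $S\in[\theta]^\theta$ and, for $\alpha\in S$, a condition $p_\alpha\leq p$ forcing $\alpha\in\dot\Gamma$. To show that $\bar x$ is $g$-wide in the extension, it suffices to find $i\geq N$ in $L$ and a condition below $p$ forcing $|\dot\Gamma(i)|\geq g(i)$. We may shrink $S$ to any subset of size $\theta$.

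\begin{lemma}\label{preserve}
Let $\bar x$ be $g$-wide. It remains $g$-wide after forcing with
\begin{enumerate}[(a)]
\item a ccc poset of size $<\theta$;
\item a $\sigma$-centered poset, if $g$ takes finite values;
\item a finite support iteration $\Por_\gamma$ of ccc posets of limit length $\gamma$, if each $\Por_\beta$ with $\beta<\gamma$ forces that $\bar x$ is $g$-wide.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Shrink $S$ so that all $p_\alpha$ are equal. This condition forces $S\subseteq\dot\Gamma$.

(b) Shrink $S$ so that the $p_\alpha$ lie in one centered set. For some $i\geq N$ there are $g(i)$ many $\alpha\in S$ with distinct $x_\alpha(i)$. Take a common extension of their conditions.

(c) Shrink $S$ so that the supports of the $p_\alpha$ form a $\Delta$-system, with root contained in some $\beta<\gamma$. Some condition in $\Por_\beta$ forces that $S'=\{\alpha\in S:p_\alpha\rest\beta\in\dot G_\beta\}$ has size $\theta$. Otherwise, by the ccc, $S'$ would be forced to lie below a fixed ordinal less than $\theta$, whereas $p_\alpha\rest\beta$ forces $\alpha\in S'$.

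Work in such an extension $V[G_\beta]$. Choose $i\geq N$ and $Z\subseteq S'$ of size $g(i)$ on which $\alpha\mapsto x_\alpha(i)$ is injective. The tails $p_\alpha\rest[\beta,\gamma)$, $\alpha\in Z$, have disjoint supports. If $Z$ is finite, they have a common extension. If $Z$ is infinite, every condition of the remaining forcing is compatible with almost all of them, so infinitely many enter the generic filter. In either case $|\Gamma(i)|\geq g(i)$ holds in an extension by a generic filter containing $p$.
\end{proof}

\begin{lemma}\label{stems}
Let all $U_j$ be finite, and let $\rho(j)$ be the number of stems of length $j$ for $\Qor^h_{U,F}$. Let $g,\ell:L\to\omega$ satisfy $g\geq1$ and $h(\ell(i))/g(i)\to\infty$. If $\bar x$ is $g\cdot(\rho\circ\ell)$-wide, then $\Qor^h_{U,F}$ forces that $\bar x$ is $g$-wide.
\end{lemma}
\begin{proof}
Shrink $S$ so that $p_\alpha=(s,E_\alpha)$ with $s$ and $|E_\alpha|=n$ independent of $\alpha$. Note that $\ell(i)\to\infty$. So there is $i\geq N$ with $\ell(i)\geq|s|$ and $h(\ell(i))\geq n\,g(i)$ such that $g(i)\rho(\ell(i))$ many $\alpha\in S$ have distinct $x_\alpha(i)$. By (Q1), extend the stems of their conditions to length $\ell(i)$. Some $g(i)$ of them now have the same stem, and by (Q2) these have a common extension.
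\end{proof}

\section{The consistency results}\label{cons}

Fix $\mu,\kappa,\lambda$ as in Theorem~\ref{B}. A \emph{task} is a triple $(U,h,\nu)$ in the ground model $V$, where $U$ is a sequence of nonempty finite sets, $h$ is a width and $\nu\in[\mu,\kappa]$ is regular.

Let $\T$ be a set of at most $\lambda$ tasks. As in~\cite{JS,Br,BM}, we iterate small posets with finite support. The iteration $\Por(\T)$ has $\lambda$ rounds. Each round adds $\kappa$ Cohen reals, one at a time, and then forces with one poset of one of the following kinds:
\begin{enumerate}[(1)]
\item $\Dor_F$ with $|F|<\kappa$;
\item $\Qor^{h_0}_{U,F}$ with all $U_i=\omega$, $h_0(i)=i+1$ and $|F|<\mu$;
\item $\Qor^h_{U,F}$ with $(U,h,\nu)\in\T$ and $|F|<\nu$.
\end{enumerate}
Since $\lambda^{<\kappa}=\lambda$, we have $\mathrm{cf}(\lambda)\geq\kappa$, so every set of fewer than $\kappa$ reals appears at an intermediate stage. There are only $\lambda$ nice names for such sets. Thus the usual bookkeeping ensures that every poset of these kinds in the final model is used in some round.

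When we show below that certain wideness properties survive the iteration, we only discuss the individual iterands. Limit stages are always covered by Lemma~\ref{preserve}(c).

\begin{lemma}\label{values}
$\Por(\T)$ forces $\addN=\mu$, $\bb=\kappa$, $\cc=\lambda$, and $\bloc(U,h)\geq\nu$ for all $(U,h,\nu)\in\T$.
\end{lemma}
\begin{proof}
The value of $\cc$ is obtained by counting names, and the lower bounds follow from the bookkeeping. For the upper bounds, apply Lemma~\ref{cohen} to the Cohen reals of the first round, with all $T_i=\omega$.

For $\theta=\kappa$ we get a sequence that is $g$-wide for the constant function $g=\omega$. It stays so, as all iterands have size $<\kappa$. If it were bounded, then $\kappa$ of its terms would lie everywhere below one function, contrary to wideness. So $\bb\leq\kappa$.

For $\theta=\mu$ we get a sequence that is $g$-wide for all positive $g\in\omega^\omega\cap V$. Cohen forcing and posets of kinds (1) and (2) preserve this by Lemma~\ref{preserve}. For kind (3), given $g$, choose $\ell\in V$ with $h(\ell(i))\geq i\,g(i)$. Then $g\cdot(\rho\circ\ell)\in V$, so Lemma~\ref{stems} applies. If a slalom of width $h_0$ localized the whole sequence, it would capture $\mu$ of its terms from the same coordinate on. This contradicts $(h_0+1)$-wideness. So $\addN\leq\mu$.
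\end{proof}

\begin{lemma}\label{upper}
Let $\theta\in[\mu,\kappa]$ be regular, with $\nu\leq\theta$ for all $(U,h,\nu)\in\T$. Then $\Por(\T)$ forces $\bb(\I)\leq\theta$ for every somewhere tall fragmented ideal $\I$.
\end{lemma}
\begin{proof}
In the final model, take $X\notin\I$ whose points have submeasure $\leq k$. Take disjoint infinite sets $L_n$ along each of which $\varphi(X\cap a_i)\to\infty$. Put $T_i=\{t\subseteq a_i:\varphi(t)\leq n+k\}$ for $i\in L_n$, and $T_i=\{\varnothing\}$ for all other $i$.

These objects appear before some round. The Cohen reals of that round give a $\theta$-sequence that is $\langle|T_i|\rangle_{i\in L_n}$-wide for every $n$. It stays so, because each later iterand is $\sigma$-centered or has size $<\theta$.

Let $C\in\I$. For almost all $i\in L_n$ we have $\varphi((X\cap a_i)\sm C)>n$. By Lemma~\ref{tall}(b), some $t\in T_i$ is then disjoint from $C$ and has $\varphi(t)>n$. So fewer than $|T_i|$ sets $t\in T_i$ satisfy $\varphi(t\sm C)\leq n$, and Lemma~\ref{widegap} applies.
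\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(ii) and (iii)]
For (ii), take $\T=\varnothing$ and apply Lemmas~\ref{values} and~\ref{upper} with $\theta=\mu$.

For (iii), let $h$ control $\I$, and let $\T$ consist of the single task $(\langle\Pw(a_i)\rangle_i,h,\nu)$. In the extension $h$ still controls $\I$, and $\I$ is still somewhere tall by Lemma~\ref{tall}(a). Lemma~\ref{values} and Theorem~\ref{lower}(a) give $\bb(\I)\geq\nu$. Lemma~\ref{upper} with $\theta=\nu$ gives $\bb(\I)\leq\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(iv)]
If $|R|>\cc$, first add $\lambda$ Cohen reals, which preserves $\lambda^{<\kappa}=\lambda$. So we may assume that $V$ contains an almost disjoint family $\{X_\nu:\nu\in R\}$ of infinite subsets of $\omega$.

\emph{The ideals.} Define $c(0)=2$ and $c(i+1)=c(i)\cdot2^{2^{c(i)^i}}$. For infinite $X\subseteq\omega$, let $P_X=\langle a^X_i\rangle_i$ be the interval partition with $|a^X_i|=c(i)^i$ for $i\in X$ and $|a^X_i|=1$ otherwise. Put
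\[c_X(i)=c(\min\{j\in X:j\geq i\}),\qquad\I_X=\I_{c_X}(P_X),\qquad U^X=\langle\Pw(a^X_i)\rangle_i.\]
The ideal $\I_X$ is proper, tall, gradually fragmented and controlled by $c_X$. Let $\rho_X(i)$ be the number of stems of length $i$ for $U^X$ and $c_X$. By the choice of $c$,
\begin{equation}\label{est}
\rho_X(i)\leq\prod_{j<i}2^{2^{c(j)^j}}\leq c(i)\ \text{ for all }i,\qquad c_X(i)\geq c(i+1)\geq c(i)^i\ \text{ for }i\notin X.
\end{equation}
Let $\I_\nu=\I_{X_\nu}$ and force with $\Por(\T)$ for $\T=\{(U^{X_\nu},c_{X_\nu},\nu):\nu\in R\}$. Lemma~\ref{values} and Theorem~\ref{lower}(a) give $\bb(\I_\nu)\geq\nu$.

\emph{The upper bound.} Fix $\nu\in R$ and write $X=X_\nu$. In $V$, choose disjoint infinite sets $L_n\subseteq X$ with $\min L_n\geq n$. For $i\in L_n$, let $T_i$ be a partition of $a^X_i$ into $c(i)^{i-n}$ sets of size $c(i)^n$. Each of these sets has submeasure in $(n,n+1]$. Put $T_i=\{\varnothing\}$ for all other $i$. The Cohen reals of the first round give a $\nu$-sequence in $\prod_iT_i$ that is $(c^e\rest L_n)$-wide for all $e,n<\omega$.

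Every iterand preserves this. Cohen forcing and the posets of kind (1) are $\sigma$-centered. Those of kind (2), and those of the task for $\nu$, have size $<\nu$. Any other iterand belongs to a set $Y=X_{\nu'}$ with $\nu'\neq\nu$. Almost all $i\in L_n$ lie outside $Y$, so~\eqref{est} gives
\[c_Y(i)/c(i)^e\to\infty\ \text{ along }L_n,\qquad c(i)^e\rho_Y(i)\leq c(i)^{e+1}.\]
Thus Lemma~\ref{stems} applies with $\ell(i)=i$.

In the final model, let $C\in\I_X$, say $\varphi(C)\leq e$. For $i\in L_n$ we have $|C\cap a^X_i|<c(i)^e$. Every $t\in T_i$ with $\varphi(t\sm C)\leq n$ meets $C$, and the members of $T_i$ are disjoint. So there are fewer than $c(i)^e$ such $t$, and Lemma~\ref{widegap} gives $\bb(\I_\nu)\leq\nu$.
\end{proof}

Taking $\kappa=\lambda$ and letting $R$ be the set of all regular cardinals in $[\mu,\lambda]$, we recover the last result of~\cite[Section 6]{BM}.

\begin{corollary}
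If $\lambda=\lambda^{<\lambda}$ is weakly inaccessible, then a ccc poset forces that $\cc=\lambda$ and that gradually fragmented ideals have continuum many distinct Rothberger numbers.
\end{corollary}

\section{Questions}\label{quest}

The first part of~\cite[Question 7.3(a)]{BM} asks for a gradually fragmented ideal with $\bb(\I)=\addN$ in ZFC. By Theorem~\ref{B}(i) and (iii), $\addN<\bb(\I)$ can be forced for any given gradually fragmented ideal, so no fixed ideal is an example.

We do not settle Hru\v s\'ak's conjecture~\cite[Conjecture 7.1]{BM} that $\bb(\I)=\aleph_1$ for every fragmented ideal that is not gradually fragmented. The proof of Theorem~\ref{gap} uses the assumption on the submeasures only through Lemma~\ref{finite}. It would prove the conjecture given a positive answer to the following question.

\begin{question}
Let $\I\langle a_i,\varphi_i\rangle$ not be gradually fragmented, and let $n<\omega$. Is there $k$ with the following property? For every $M$ there is $l$ such that infinitely many blocks $a_i$ contain sets $t_0,\dots,t_{l-1}$ of submeasure $\leq k$ for which every $y\subseteq a_i$ with $\max_{j<l}\varphi(t_j\sm y)\leq n$ has $\varphi(y)>M$.
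\end{question}

\begin{thebibliography}{99}
\small
\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.
\bibitem{Br} J. Brendle, Larger cardinals in Cicho\'n's diagram, \emph{J. Symbolic Logic} 56 (1991), 795--810.
\bibitem{BM} J. Brendle and D. A. Mej\'ia, Rothberger gaps in fragmented ideals, \emph{Fund. Math.} 227 (2014), 35--68; arXiv:1409.0222.
\bibitem{CM} M. A. Cardona and D. A. Mej\'ia, On cardinal characteristics of Yorioka ideals, arXiv:1703.08634.
\bibitem{DS} A. Dow and S. Shelah, On the cofinality of the splitting number, arXiv:1801.02517.
\bibitem{EK} R. Engelking and M. Kar\l owicz, Some theorems of set theory and their topological consequences, \emph{Fund. Math.} 57 (1965), 275--285.
\bibitem{FK} R. Filip\'ow and A. Kwela, Two $\mathfrak b$ or not two $\mathfrak b$?, arXiv:2507.03734.
\bibitem{GS} M. Goldstern and S. Shelah, Many simple cardinal invariants, \emph{Arch. Math. Logic} 32 (1993), 203--221.
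\bibitem{H} F. Hausdorff, Summen von $\aleph_1$ Mengen, \emph{Fund. Math.} 26 (1936), 241--255.
\bibitem{HRZ} M. Hru\v s\'ak, D. Rojas-Rebolledo and J. Zapletal, Cofinalities of Borel ideals, \emph{Math. Log. Q.} 60 (2014), 31--39.
\bibitem{JS} H. Judah and S. Shelah, The Kunen--Miller chart (Lebesgue measure, the Baire property, Laver reals and preservation theorems for forcing), \emph{J. Symbolic Logic} 55 (1990), 909--927.
\bibitem{KO} S. Kamo and N. Osuga, Many different covering numbers of Yorioka's ideals, \emph{Arch. Math. Logic} 53 (2014), 43--56.
\bibitem{K} J. Kellner, Even more simple cardinal invariants, \emph{Arch. Math. Logic} 47 (2008), 503--515.
\bibitem{R} F. Rothberger, Sur les familles ind\'enombrables de suites de nombres naturels et les probl\`emes concernant la propri\'et\'e $C$, \emph{Proc. Cambridge Philos. Soc.} 37 (1941), 109--126.
\bibitem{T} S. Todor\v cevi\'c, Gaps in analytic quotients, \emph{Fund. Math.} 156 (1998), 85--97.
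\end{thebibliography}

\end{document}
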